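\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bF}{\bar F}
\newcommand{\bG}{\bar G}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[section]
\allowdisplaybreaks

\title{\bf Full Dependence and the Sharp Range of Normality for the
Hill Estimator in Hyperbolic and Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The power law index of a network is commonly estimated by applying the
Hill estimator to the $k$ largest of its $n$ degrees. For hyperbolic and
geometric inhomogeneous random graphs the limit law of this estimator has
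been unknown, and for Chung--Lu type graphs it has been obtained only for
very small $k$. We prove asymptotic normality in a class containing all
of these models, for every tail index $\alpha>1$. The proof exploits the
full dependence between the degree and the latent weight of a vertex. For
the standard models with Pareto weights we find the sharp range of
validity: it is $k=o(n^{2(\alpha-1)^2/(2-\alpha)})$ if $\alpha\le\sqrt2$
and $k=o(n^{2/(2+\alpha)})$ if $\alpha\ge\sqrt2$. At the edge of this
range the limit is normal but biased when $\alpha<\sqrt2$, and it is not
normal when $\alpha>\sqrt2$.
\end{abstract}

\section{Introduction}
Many models of scale-free networks assign a heavy tailed weight to each
vertex and let the weights, and possibly a geometry, determine the edges.
The best known are
\begin{itemize}
\item \emph{Rank one graphs}, in which an edge probability depends only
on the product of two weights (\cite{CL,NR});
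\item \emph{Geometric inhomogeneous random graphs}, in which it also
depends on the distance between two points of a torus (\cite{BKL}); and
\item \emph{Hyperbolic random graphs}, in which nearby random points of a
hyperbolic disc are joined (\cite{KPKVB,GPP}).
\end{itemize}
The weights are not observed. Their tail index $\alpha$ is estimated from
the ordered degrees $D_{(1)}\ge\dots\ge D_{(n)}$, usually by the Hill
estimator (\cite{Hill})
\[
H_{k,n}=\frac1k\sum_{i=1}^k\log\frac{D_{(i)}}{D_{(k+1)}}.
\]
One would like to attach the confidence interval that comes from the
limit for independent data,
\begin{equation}\label{e:clt}
\sqrt k\,(H_{k,n}-1/\alpha)\Rightarrow N(0,1/\alpha^2).
\end{equation}

There are three obstacles. Degrees are dependent, since a hub is adjacent
to many other large vertices. They are integers, so the threshold
$D_{(k+1)}$ may be heavily tied. Finally, a simple graph has no room for
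all the edges that two large weights call for, an effect known as the
structural cutoff (\cite{BPV}). The behavior of tail estimators on such
data, including their speed of convergence, is raised as an open problem
in \cite{VHHK}.

Consistency of $H_{k,n}$ has been proved for several inhomogeneous random
graphs (\cite{BS}). The closest result to ours is that of Cirkovic, Wang
and Cline \cite{CWC}, who obtain asymptotic normality for Norros--Reittu
and Chung--Lu graphs. They show that the $k$ largest degrees and the $k$
largest weights belong to the same vertices in the same order, and this
confines $k$ to roughly $n^{1/(4\alpha+1)}$. We know of no limit law for
$H_{k,n}$ in the geometric or hyperbolic models. In neighboring work,
consistency and normality have been studied for preferential attachment
(\cite{WR19,W26a}), and the degree distribution of a sparse graphon model
satisfies uniform central limit theorems at rate $\sqrt n$ (\cite{LL}).
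The distortion caused by integer values is analyzed for iid data in
\cite{MMT}, and finite-degree bias in network fits is the subject of
\cite{W26b}.

Our starting point is an idea of Wang and Resnick \cite{WR23}, developed
for testing the dependence structure of iid pairs. When large
observations concentrate on a ray, their distance to the ray lives on a
smaller, hidden scale, and a Hill type statistic does not feel this
distance at the level $k^{-1/2}$. We apply the idea to the pair formed by
the expected and the observed degree of a vertex. The ranks of the two
coordinates need not agree, and this frees us from the restriction in
\cite{CWC}.

We prove that \eqref{e:clt} holds in all three families and for every
$\alpha>1$. For the standard models with Pareto weights, the range of
validity is $k=o(k_n^*)$, where
\begin{equation}\label{e:kstar}
k_n^*=\begin{cases}
n^{2(\alpha-1)^2/(2-\alpha)},&1<\alpha\le\sqrt2,\\
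n^{2/(2+\alpha)},&\alpha\ge\sqrt2,
\end{cases}
\end{equation}
and this order cannot be improved. The structural cutoff ends the range
when $\alpha<\sqrt2$, and the integer lattice ends it when
$\alpha>\sqrt2$. The limit theorem is in Section \ref{sec:main} and its
sharpness is proved in Section \ref{sec:sharp}. Section \ref{sec:impl}
checks the assumptions for each model.

\section{Latent Weights, Full Dependence and Second Order Regular
Variation}\label{sec:setup}
We first fix the model and the notation. The letters $C,c$ denote
positive constants that may change from line to line and do not depend on
$n$ or on the level under consideration. The relation
$\zeta_n=O_p(a_n)+o_p(a_n')$ means that for each $\epsilon>0$ there is a
$K$ with $\limsup_n\PP[|\zeta_n|>Ka_n+\epsilon a_n']\le\epsilon$.

\subsection{Latent weight graphs.}
Let $V_i=(W_i,X_i)$ be iid copies of $(W,X)$. The weight $W>0$ takes
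values in $[w_0,\infty)$ and has tail $\bF$ and finite mean $\mu$. The
position $X$ is independent of $W$ and takes values in any measurable
space. Let $\xi_{ij}=\xi_{ji}$, $i<j$, be iid uniform on $(0,1)$ and
independent of the $V_i$.

\begin{Definition}
A latent weight graph on $\{1,\dots,n\}$ joins $i\ne j$ when
$\xi_{ij}\le p_n(V_i;V_j)$, where the symmetric measurable kernel $p_n$,
with values in $[0,1]$, satisfies:
\begin{itemize}
\item[(K1)] $p_n$ is nondecreasing and right continuous in each weight on
$[w_0,\infty)$, and $\kappa_n(w,w'):=\EE\,p_n(w,x;w',X)$ does not depend
on $x$.
\item[(K2)] For some $\beta\in(1,2]$, and with $z=ww'/(\mu n)$,
\[
|\kappa_n(w,w')-z|\le Cz\,(z\wedge1)^{\beta-1}.
\]
\end{itemize}
\end{Definition}

The constant $1/\mu$ in $z$ is a normalization. If $\kappa_n$ is instead
approximated by $aww'/n$, replace $W$ by $a\mu W$. Define
\[
\lambda_n(w)=n\,\EE\kappa_n(w,W),\qquad \Lambda_i=\lambda_n(W_i),\qquad
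s_n(w)=\EE\Bigl[W\Bigl(\frac{wW}{n}\wedge1\Bigr)^{\beta-1}\Bigr].
\]
The function $\lambda_n$ is nondecreasing, and $s_n$ measures the
structural cutoff. Condition (K2) gives
\begin{equation}\label{e:basic}
\begin{gathered}
\kappa_n(w,w')\le \frac{Cww'}{n},\qquad
|\lambda_n(w)-w|\le Cw\,s_n(w),\\
n\,\EE\kappa_n(4w,W)^2\le Cw\,s_n(w).
\end{gathered}
\end{equation}
Directly from the definition of $s_n$,
\begin{equation}\label{e:s}
s_n(w)\le s_n(aw)\le a\,s_n(w)\ \ (a\ge1),\qquad
s_n(w)\to0\ \text{ if }w=o(n).
\end{equation}

\subsection{Second order regular variation.}
We assume $\bF\in RV_{-\alpha}$ with $\alpha>1$. We also assume that
either $\bF(w)=(w/w_0)^{-\alpha}$ is Pareto, in which case we set
$A\equiv0$, or there is a function $A$ with $|A|\in RV_{-\rho}$,
$\rho>0$, such that locally uniformly in $v>0$,
\begin{equation}\label{e:2rv}
\frac1{A(x)}\Bigl(\frac{\bF(vx)}{\bF(x)}-v^{-\alpha}\Bigr)\to
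v^{-\alpha}\,\frac{1-v^{-\rho}}{\rho},\qquad x\to\infty.
\end{equation}
Throughout, $k=k_n$ is an intermediate sequence ($k\to\infty$,
$k/n\to0$) and
\[
t=b(n/k),\qquad b=(1/\bF)^{\leftarrow}.
\]
Write $H^W_{k,n}$ and $H^\Lambda_{k,n}$ for the Hill estimators computed
from the $W_i$ and the $\Lambda_i$. If $\sqrt k\,A(t)\to\ell\in\mathbb R$,
then (\cite[Theorem 3.2.5]{dHF})
\begin{equation}\label{e:iid}
\sqrt k\,(H^W_{k,n}-1/\alpha)\Rightarrow
N\Bigl(\frac{\ell}{\alpha(\alpha+\rho)},\frac1{\alpha^2}\Bigr),
\end{equation}
where the mean is $0$ in the Pareto case.

\subsection{Full dependence and the hidden scale.}
Given $V_i$, the degree $D_i$ is binomial with parameters $n-1$ and
$\Lambda_i/n$. The distance from $(\Lambda_i,D_i)$ to the diagonal is
therefore of order $\Lambda_i^{1/2}$. In the language of \cite{WR23}, the
pair is fully dependent and its hidden scaling function is
$b_0=b^{1/2}$.

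In \cite{WR23}, absolute distances to the ray are shown to be negligible
when $\sqrt k\,b_0(n/k)/b(n/k)\to0$, which here means $k=o(t)$. We keep
the sign of the distance. Its contributions of order $b_0/b$ then cancel,
leaving a second order term of size $(b_0/b)^2=1/t$, and this opens the
range $k=o(t^2)$. The cancellation requires control of the dependence
between different vertices, which is the main work in the proofs.

\section{Asymptotic normality of the Hill estimator}\label{sec:main}
We compare two samples through their upper order statistics, using
\[
\Delta_n(D,W)=\frac1k\sum_{i=1}^k\Bigl|\log\frac{D_{(i)}}{W_{(i)}}\Bigr|
+\Bigl|\log\frac{D_{(k+1)}}{W_{(k+1)}}\Bigr|.
\]
This is a pseudometric, and it bounds $|H_{k,n}-H^W_{k,n}|$.

\begin{Theorem}\label{t:main}
Consider a latent weight graph and an intermediate sequence with
$\sqrt k\,A(t)=O(1)$. Put $h_n=1/t+s_n(t)$. Then
\begin{equation}\label{e:main}
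\Delta_n(D,W)=O_p(h_n)+o_p(k^{-1/2}).
\end{equation}
In particular, if $\sqrt k\,h_n\to0$ and $\sqrt k\,A(t)\to\ell$, then
$\sqrt k\,(H_{k,n}-1/\alpha)$ has the normal limit in \eqref{e:iid}.
\end{Theorem}

We defer the proof to Section \ref{sec:supp} and first comment on the
statement.
\begin{enumerate}
\item The degrees need not have finite variance, and $k$ may grow
arbitrarily slowly.
\item Suppose $W$ is Pareto and $\beta=2$. Then
$s_n(t)\asymp(t/n)^{\alpha-1}$ for $\alpha<2$, and
$s_n(t)\le C(t/n)\log n$ for $\alpha\ge2$. In the latter case
$\sqrt k\,s_n(t)\to0$ for every $k$. Moreover
\begin{equation}\label{e:scales}
\begin{gathered}
\frac{\sqrt k}{t}=\frac1{w_0}
\Bigl(\frac{k}{n^{2/(2+\alpha)}}\Bigr)^{\frac{2+\alpha}{2\alpha}},\\
\sqrt k\Bigl(\frac tn\Bigr)^{\alpha-1}=w_0^{\alpha-1}
\Bigl(\frac{k}{n^{2(\alpha-1)^2/(2-\alpha)}}\Bigr)^{\frac{2-\alpha}{2\alpha}}
\quad(\alpha<2).
\end{gathered}
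\end{equation}
The inequality $(\alpha-1)^2(2+\alpha)<2-\alpha$ is equivalent to
$\alpha^2<2$. Hence $\sqrt k\,h_n\to0$ if and only if $k=o(k_n^*)$.
\item Applying \eqref{e:main} at $k$, $2k$ and $4k$ shows that, when
$\sqrt k\,h_n\to0$, the Pickands estimator also has the same limit for
the degrees as for the weights.
\item Changing each degree by a bounded amount changes $\Delta_n$ by
$O_p(1/t)$. So the theorem still holds if loops are allowed, or if ties
are broken by bounded noise as in \cite{VHHK}.
\end{enumerate}

\subsection{Counting exceedances.}
The proof rests on two estimates which are also needed in Section
\ref{sec:sharp}. Set
\[
N(y)=\sum_{i=1}^n\ind_{[D_i>y]},\quad
M(y)=\sum_{i=1}^n\ind_{[\Lambda_i>y]},\quad
\bG(y)=\PP[\Lambda_1>y],\quad m(y)=n\bG(y).
\]
Let $\bar y=n^{(1+1/\alpha)/2}$ and $I_n=[t/4,\bar y]$, so that
$t=o(\bar y)$ and $\bar y=o(n)$. With $\vartheta_n=2(1/k+h_n)^{1/4}\to0$,
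we measure the local deviation of $\bG$ from a power law by
\[
\omega(y)=y^{-3/2}+\frac1n+\sup_{|v-1|\le\vartheta_n}
\Bigl|\frac{\bG(vy)}{\bG(y)}-v^{-\alpha}\Bigr|,\qquad
\omega_n=\sup_{y\in I_n}\frac ty\,\omega(y).
\]
By \eqref{e:basic}, \eqref{e:s} and monotonicity of $\lambda_n$, the
value $\bG(vy)$ lies between the two values $\bF(vy(1\pm Cs_n(y)))$ for
$y\in I_n$ and $|v-1|\le\vartheta_n$. The limit in \eqref{e:2rv} vanishes
at $v=1$, and $\sup_{y\ge t/4}|A(y)|=O(k^{-1/2})$. Therefore, uniformly
in $y\in I_n$,
\begin{equation}\label{e:omega}
\bG(y)\sim\bF(y),\qquad\omega(y)\to0,\qquad
\omega_n\le C\bigl(s_n(t)+t^{-3/2}\bigr)+o(k^{-1/2}).
\end{equation}
Put $c_\alpha=\alpha(\alpha-1)/2$. Both propositions are under the
assumptions of Theorem \ref{t:main}.

\begin{Proposition}\label{p:count}
Uniformly over integers $y\in I_n$,
\[
\Bigl\|N(y)-M(y)-\frac{c_\alpha m(y)}{y}\Bigr\|_2\le
o(1)\,m(y)^{1/2}+Cm(y)\Bigl\{\Bigl(\frac{s_n(y)}y\Bigr)^{1/2}
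+\omega(y)\Bigr\}.
\]
\end{Proposition}

\begin{Proposition}\label{p:order}
With $e_n=1/t+(s_n(t)/t)^{1/2}+\omega_n$, we have
\[
\Delta_n(D,\Lambda)=O_p(e_n)+o_p(k^{-1/2}).
\]
\end{Proposition}

\section{Structural vs lattice breakdown}\label{sec:sharp}
In this section $W$ is Pareto and $\beta=2$. We identify what happens
when $k$ reaches the order $k_n^*$.

\subsection{Structural breakdown}
For $\alpha<2$ the bias depends on the shape of the kernel near
saturation, so we need that shape to have a limit:
\begin{itemize}
\item[(K3)] For each $z>0$, $\kappa_n(w,w')\to\kappa(z)$ whenever
$n,w,w'\to\infty$ with $ww'/(\mu n)=z$, and
\[
\chi:=\Bigl(1-\frac1\alpha\Bigr)^\alpha\int_0^\infty
(z-\kappa(z))\,\alpha z^{-\alpha-1}\dd z>0.
\]
\end{itemize}

\begin{Theorem}\label{t:struct}
Let $\alpha<2$, assume (K3), and let $k=o(n^{2-\alpha})$. Then
\begin{equation}\label{e:struct}
H_{k,n}=H^W_{k,n}-(\alpha-1)\chi\Bigl(\frac tn\Bigr)^{\alpha-1}(1+o_p(1))
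+o_p(k^{-1/2}).
\end{equation}
If $\alpha<\sqrt2$ and $k/k_n^*\to a\in(0,\infty)$, then
\[
\sqrt k\,(H_{k,n}-1/\alpha)\Rightarrow
N\bigl(-(\alpha-1)\chi\,w_0^{\alpha-1}a^{(2-\alpha)/(2\alpha)},\,
1/\alpha^2\bigr).
\]
\end{Theorem}

\begin{proof}
(1) The variable $wW/(\mu n)$ has mean $w/n$. On its support it has
density $(w_0w/(\mu n))^\alpha\alpha z^{-\alpha-1}$, and
$w_0/\mu=1-1/\alpha$. The bound $Cz(z\wedge1)$ in (K2) is integrable
against $z^{-\alpha-1}$. So dominated convergence gives, uniformly for
$t/16\le w\le4\bar y$,
\begin{equation}\label{e:lam}
\lambda_n(w)=w\bigl\{1-\chi(w/n)^{\alpha-1}(1+o(1))\bigr\}.
\end{equation}
By monotonicity of $\lambda_n$ it follows that, uniformly for
$t/8\le y\le2\bar y$,
\[
\bG(y)=\bF(y)\bigl\{1-\alpha\chi(y/n)^{\alpha-1}(1+o(1))\bigr\}.
\]
Since $\vartheta_n\to0$, we get $\omega_n=o(s_n(t))+o(1/t)$. Also
$t\,s_n(t)\asymp n^{2-\alpha}/k\to\infty$. Thus $e_n=o(s_n(t))$, and
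Proposition \ref{p:order} gives
\[
H_{k,n}=H^\Lambda_{k,n}+o_p(s_n(t))+o_p(k^{-1/2}).
\]

(2) With probability tending to one, $W_{(1)},\dots,W_{(k+1)}\in I_n$.
Then $\Lambda_{(i)}=\lambda_n(W_{(i)})$ and \eqref{e:lam} gives
\[
\log(\Lambda_{(i)}/W_{(i)})=-\chi(W_{(i)}/n)^{\alpha-1}(1+o(1)),
\qquad i\le k+1,
\]
uniformly in $i$. The ratios $W_{(i)}/W_{(k+1)}$, $i\le k$, are the order
statistics of $k$ iid standard Pareto variables, whose moment of order
$\alpha-1$ equals $\alpha$. Also $W_{(k+1)}/t\to1$ in probability. The
law of large numbers yields
\[
H^\Lambda_{k,n}-H^W_{k,n}=-(\alpha-1)\chi(t/n)^{\alpha-1}(1+o_p(1)),
\]
which proves \eqref{e:struct}. For $\alpha<\sqrt2$ we have
$k_n^*=o(n^{2-\alpha})$, so the last claim follows from \eqref{e:iid} and
\eqref{e:scales}.
\end{proof}

\subsection{Lattice breakdown}
For $\alpha>\sqrt2$ the range ends when the standard deviation of the
threshold becomes comparable with the spacing of the integers. Write
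$\langle x\rangle=\lceil x\rceil-x$.

\begin{Theorem}\label{t:lattice}
Let $\alpha>\sqrt2$ and $\sqrt k/t\to a\in(0,\infty)$. Along any
subsequence on which the fractional part of $t+(\alpha-1)/2$ tends to
$\tau$,
\begin{equation}\label{e:saw}
\sqrt k\,(H_{k,n}-1/\alpha)\Rightarrow\frac{Z_1}\alpha
+a\Bigl\{\frac1{2(\alpha+1)}-
\Bigl\langle\tau+\frac{Z_2}{\alpha a}\Bigr\rangle\Bigr\},
\end{equation}
where $Z_1,Z_2$ are independent standard normal variables. This limit is
not normal.
\end{Theorem}

\begin{proof}
(1) Here $k\asymp t^2\asymp n^{2/(2+\alpha)}$. Since $\alpha>\sqrt2$,
Remark 2 of Section \ref{sec:main} gives $t\,s_n(t)\to0$. Hence
$\omega_n=o(1/t)$ by \eqref{e:omega}. Let
$M^W(y)=\sum_i\ind_{[W_i>y]}$, which has mean $k(y/t)^{-\alpha}$, and put
\[
R(y)=N(y)-M^W(y)-\frac{c_\alpha k}{y}\Bigl(\frac yt\Bigr)^{-\alpha}.
\]
By \eqref{e:basic}, $\EE|M(y)-M^W(y)|\le Cm(y)s_n(y)$ on $I_n$.
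Proposition \ref{p:count} and \eqref{e:s} now give, uniformly over
integers $y\in I_n$,
\begin{equation}\label{e:R}
\EE|R(y)|\le o(\sqrt k)\,(y/t)^{-\min(\alpha/2,\,\alpha-1)}.
\end{equation}

(2) We locate $Y=D_{(k+1)}$, the least integer $y$ with $N(y)\le k$. For
deterministic $y=t+O(1)$, a binomial variance bound gives
\[
M^W(y)=M^W(t)-\alpha k(y-t)/t+o_p(\sqrt k).
\]
Inverting this relation, as in Step 2 of Section \ref{ss:order}, gives
\[
M^W(t)-k=\alpha k(W_{(k+1)}-t)/t+o_p(\sqrt k).
\]
In particular $W_{(k+1)}-t\Rightarrow Z_2/(\alpha a)$. Set
$T_n=W_{(k+1)}+(\alpha-1)/2$. By \eqref{e:R}, for $y=\lfloor t\rfloor+j$
with $j$ fixed,
\[
N(y)-k=\frac{\alpha k}{t}\bigl(T_n-y+o_p(1)\bigr).
\]
The limit law of $T_n-t$ is continuous, so $\PP[Y=\lceil T_n\rceil]\to1$.

(3) We have $kH_{k,n}=\sum_{y\ge Y}N(y)\log(1+1/y)$, the sum being over
integers. With probability tending to one, $Y\ge t/2$ and no weight or
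degree exceeds $\bar y$ (see Step 3 of Section \ref{ss:order}). By
\eqref{e:R} the terms $R(y)$ contribute $o_p(\sqrt k)$. Summing the other
two parts of $N(y)$, we obtain
\[
kH_{k,n}=\sum_{i:W_i>Y}\log\frac{\lceil W_i\rceil}{Y}
+\frac{c_\alpha k}{(\alpha+1)t}+o_p(\sqrt k).
\]
Only $O_p(\sqrt k)$ weights lie between $Y$ and $W_{(k+1)}$, and their
terms are uniformly $O_p(1/t)$. Up to $o_p(\sqrt k)$, the last sum
therefore equals
\[
kH^W_{k,n}+\sum_{i=1}^k\log\frac{\lceil W_{(i)}\rceil}{W_{(i)}}
-\frac kt\Bigl(\langle T_n\rangle+\frac{\alpha-1}2\Bigr).
\]
Given $W>t$, the variable $\langle W\rangle$ is asymptotically uniform
and independent of $W/t$, and $t/W$ has mean $\alpha/(\alpha+1)$. By the
law of large numbers the middle term is
$\frac{k}{t}\frac{\alpha}{2(\alpha+1)}(1+o_p(1))$. Since
\[
\frac{c_\alpha}{\alpha+1}+\frac\alpha{2(\alpha+1)}-\frac{\alpha-1}2
=\frac1{2(\alpha+1)},
\]
we conclude that
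\[
H_{k,n}=H^W_{k,n}+\frac1t\Bigl\{\frac1{2(\alpha+1)}-\langle T_n\rangle\Bigr\}
+o_p(k^{-1/2}).
\]
For Pareto weights, $H^W_{k,n}$ is independent of $W_{(k+1)}$, and
\eqref{e:saw} follows. The second summand in \eqref{e:saw} is bounded and
not constant, so it is not normal. By Cram\'er's theorem, that
independent summands of a normal variable are normal, neither is the sum.
\end{proof}

\subsection{The sharp range}
\begin{Corollary}\label{c:sharp}
Let $W$ be Pareto and $\beta=2$, and assume (K3) if $\alpha<\sqrt2$.
\begin{itemize}
\item[(i)] If $k=o(k_n^*)$, then \eqref{e:clt} holds.
\item[(ii)] If $k\asymp k_n^*$ and $\alpha\ne\sqrt2$, then \eqref{e:clt}
fails.
\item[(iii)] If $k/k_n^*\to\infty$, then for some sequence
$k'\in[k/2,k]$, the variables $\sqrt{k'}\,(H_{k',n}-1/\alpha)$ are not
tight.
\end{itemize}
\end{Corollary}

\begin{proof}
Part (i) is Theorem \ref{t:main} with Remark 2. Part (ii) follows from
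Theorems \ref{t:struct} and \ref{t:lattice} along a subsequence.

For (iii), suppose first that $k=O(n^{2/(2+\alpha)})$. Then
$\alpha<\sqrt2$, so $k=o(n^{2-\alpha})$. By \eqref{e:struct} and
\eqref{e:scales}, $\sqrt k\,(H_{k,n}-1/\alpha)\to-\infty$ in probability.

Otherwise, pass to a subsequence on which $\sqrt k/t\to\infty$. Put
$Q=\lceil6t\rceil$, $d=\lfloor k/(2Q)\rfloor$ and $k(j)=k-jd$ for
$0\le j\le Q$. Note that $d/\sqrt k\to\infty$. By Theorem \ref{t:main},
$D_{(\lfloor k/2\rfloor)}\le3t$ with probability tending to one. On this
event the integers $D_{(k(j)+1)}$ increase at most $Q/2$ times as $j$
runs from $0$ to $Q$. So for large $n$ there is a deterministic $j<Q$
with
\[
\PP[D_{(k(j)+1)}=D_{(k(j+1)+1)}]\ge1/3.
\]
On the latter event, $k(j)H_{k(j),n}=k(j+1)H_{k(j+1),n}$. If both
standardized estimators were tight, the difference of the two sides would
be $d/\alpha+O_p(\sqrt k)$. This is a contradiction.
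\end{proof}

\section{Implementation of Estimation}\label{sec:impl}
\subsection{Methodology}
If $\sqrt k\,(h_n+|A(t)|)\to0$, Theorem \ref{t:main} shows that
$H_{k,n}(1\pm1.96/\sqrt k)$ is an asymptotic 95\% confidence interval for
$1/\alpha$. No knowledge of the kernel or the positions is needed to
compute it. Table \ref{tab} shows how quickly the admissible range
shrinks as $\alpha$ approaches $1$.

\begin{table}[h]\centering
\begin{tabular}{c|c|c|c|c|c|c}
$\alpha$&1.1&1.2&1.3&$\sqrt2$&2&3\\ \hline
$\log k_n^*/\log n$&0.022&0.100&0.257&0.586&0.500&0.400
\end{tabular}
\caption{The exponent in \eqref{e:kstar}. The degree distribution has
power law exponent $\alpha+1$.}\label{tab}
\end{table}

We do not treat data-driven choices of $k$. We have also not identified
the limit law at $k\asymp k_n^*$ in the single case $\alpha=\sqrt2$,
where both effects have the same order.

\subsection{Examples}
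\subsubsection{Rank one graphs}
Let $p_n=\phi(W_iW_j/(\mu n))$, where $\phi(z)=z\wedge1$ (Chung--Lu) or
$\phi(z)=1-e^{-z}$ (Norros--Reittu with multiple edges merged). Then
(K1) and (K2) hold with $\beta=2$. For $\alpha<2$, (K3) holds with
$\kappa=\phi$, since $\phi(z)\le z$ with strict inequality for $z>1$.

These models are often normalized by $L_n=\sum_iW_i$ in place of $\mu n$.
Theorem \ref{t:main} remains true in that case. To see this, truncate the
weights at $n/t$. We have
\[
\EE[W;W>n/t]\le s_n(t),\qquad
n^{-1}\EE[W^2;W\le n/t]\le s_n(t)/t\le h_n^2,
\]
so $L_n/(\mu n)=1+O_p(h_n)$. For large $K$, with probability as close to
one as we like, each $D_{(i)}$ then lies between its counterparts in the
two graphs built from the same variables with normalizations
$\mu n(1\pm Kh_n)$. These two graphs satisfy (K1), and they satisfy
\eqref{e:basic} and \eqref{e:s} with $s_n+h_n$ in place of $s_n$. The
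proof of Theorem \ref{t:main} uses (K2) only through \eqref{e:basic}. So
\eqref{e:main} holds for both graphs, and hence for the graph between
them.

\subsubsection{Geometric inhomogeneous random graphs}
Let $X$ be uniform on the unit torus of dimension $d$ with the maximum
norm. Then $v_{ij}=(2\|X_i-X_j\|)^d$ is uniform on $(0,1)$ given $X_i$.
For constants $a>0$ and $\gamma>1$, put $\zeta=aW_iW_j/n$ and
\[
p_n=(\zeta/v_{ij})^\gamma\wedge1\qquad\text{or}\qquad
p_n=\ind_{[v_{ij}\le\zeta]}.
\]
For $\zeta\le1$, the averaged kernels are
$(\gamma\zeta-\zeta^\gamma)/(\gamma-1)$ and $\zeta$, and both equal $1$
for $\zeta>1$. After rescaling the weights, (K1) and (K2) hold with
$\beta=\gamma\wedge2$ and $\beta=2$ respectively. When $\beta=2$ and
$\alpha<2$, (K3) holds for the same reason as in the rank one case.

\subsubsection{Hyperbolic random graphs}
Fix $\alpha>1$ and $\nu>0$, and put $R_n=2\log(n/\nu)$. Place $n$ iid
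points in the hyperbolic disc of radius $R_n$, with uniform angle $X$ and
an independent radius $r$ having distribution function
\[
\Psi_n(r)=\frac{\cosh(\alpha r/2)-1}{\cosh(\alpha R_n/2)-1}.
\]
Join two points when their hyperbolic distance is at most $R_n$. We take
the weight to be $W=\Psi_n(r)^{-1/\alpha}$, which is standard Pareto.

The closed ball of radius $R_n$ about a vertex is convex and contains the
origin. Moving another vertex radially inward therefore never destroys an
edge, and with rotation invariance this gives (K1).

Let $\tilde w=e^{(R_n-r)/2}\ge1$. Then
\[
\Psi_n(r)=\tilde w^{-\alpha}
\Bigl(\frac{1-(\nu\tilde w/n)^\alpha}{1-(\nu/n)^\alpha}\Bigr)^2,
\]
so the corresponding weight $w$ satisfies
$w\ge\tilde w\ge w(1-(\nu w/n)^\alpha)^{2/\alpha}$ when $\nu w<n$. Put
$\zeta=\nu\tilde w\tilde w'/n$. The hyperbolic law of cosines gives
\[
\sin^2\Bigl(\frac{\pi\kappa_n}2\Bigr)=1\wedge\Bigl\{\zeta^2\,
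\frac{(1-e^{r-r'-R_n})(1-e^{r'-r-R_n})}{(1-e^{-2r})(1-e^{-2r'})}\Bigr\}.
\]
Each of the four exponentials is at most
$(\nu(\tilde w\vee\tilde w')/n)^2\le\zeta^2$. Consequently
\[
\kappa_n(w,w')=\frac{2\nu}\pi\frac{ww'}n\bigl(1+O(ww'/n)\bigr)
\]
when $ww'/n$ is small. Since $\kappa_n\le1$, this gives (K2) with
$\beta=2$ after rescaling.

If $w,w'\to\infty$ with $\nu ww'/n=\zeta_0$, the exponentials tend to $0$
and $\kappa_n\to(2/\pi)\arcsin(\zeta_0\wedge1)$. For $\alpha<2$,
integration by parts shows that $\chi$ is a positive multiple of
\[
\frac1{\alpha-1}-\int_0^1\bigl((1-x^2)^{-1/2}-1\bigr)x^{-\alpha}\dd x.
\]
The integral is less than its value at $\alpha=2$, which is $1$. Thus
$\chi>0$ and (K3) holds. Corollary \ref{c:sharp} therefore applies to
hyperbolic random graphs for every $\alpha>1$ and $\nu>0$.

\section{Supplementary Material}\label{sec:supp}
We prove Propositions \ref{p:count} and \ref{p:order} in turn and then
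deduce Theorem \ref{t:main}.

\subsection{Proof of Proposition \ref{p:count}}
Fix an integer $y\in I_n$ and abbreviate $\bG=\bG(y)$, $m=m(y)$ and
$\omega=\omega(y)$. All estimates are uniform in $y$, for large $n$. Put
\[
\psi_i=\ind_{[D_i>y]}-\ind_{[\Lambda_i>y]},\qquad \delta=c_\alpha\bG/y.
\]
We must bound
\begin{equation}\label{e:square}
\EE\Bigl(\sum_{i=1}^n(\psi_i-\delta)\Bigr)^2
=n\EE(\psi_1-\delta)^2+n(n-1)\EE(\psi_1-\delta)(\psi_2-\delta).
\end{equation}

\begin{enumerate}
\item \emph{Localization near the ray.}
Let $J=[y-y^{3/4},y+y^{3/4}]$. Since $y^{-1/4}<\vartheta_n$, the
definition of $\omega$ gives
\begin{equation}\label{e:J}
\PP[\Lambda_1\in J]\le C\bG\,(y^{-1/4}+\omega).
\end{equation}
As $\lambda_n(4y)\ge2y$, the event $\Lambda_1\in J$ implies $W_1\le4y$.

Let $D_1',\psi_1'$ be computed with vertex $2$ deleted, and let
$D_2',\psi_2'$ be computed with vertex $1$ deleted. By Bernstein's
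inequality, if $\Lambda_i\notin J$, then both $D_i$ and $D_i'$ lie
strictly on the same side of $y$ as $\Lambda_i$, except with probability
at most $Ce^{-c\sqrt y}$ given $V_i$. Since $\bG\ge cy^{-\alpha-1}$, we
have $ne^{-c\sqrt y}=o(m)$. Together with \eqref{e:J}, this shows that
the first term of \eqref{e:square} is $o(m)$.

\item \emph{Removing the edge between two vertices.}
Let $E$ be the event that $1$ and $2$ are adjacent. Then
$\psi_i=\psi_i'+\iota_i$, where $\iota_i=\ind_E\ind_{[D_i'=y]}$. By
symmetry, replacing $\psi_i$ by $\psi_i'$ changes
$\EE(\psi_1-\delta)(\psi_2-\delta)$ by at most
\begin{equation}\label{e:cross}
2\EE\,\iota_1(|\psi_2'|+\iota_2)+2\delta\,\EE\iota_1.
\end{equation}
Given $V_1,V_2$, the event $E$ is independent of $(D_1',D_2')$, and
$\PP[D_1'=y\mid V_1,V_2]\le Cy^{-1/2}$. Also $\PP(E)\le C/n$.

By Step 1, the part of the first expectation in \eqref{e:cross} where
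$\Lambda_1\notin J$ or $\Lambda_2\notin J$ is at most $Ce^{-c\sqrt y}/n$.
By \eqref{e:basic} and \eqref{e:J}, the remaining part is at most
\[
C\Bigl(\frac{y^2}n\wedge1\Bigr)y^{-1/2}\,\bG^2\,(y^{-1/2}+\omega^2)
\le C\bG^2\Bigl(\frac yn+\omega^2\Bigr).
\]
In the same way, $\EE\iota_1\le C(y\bG+e^{-c\sqrt y})/n$. Since
$\alpha>1$, we have $y\bG\to0$. Hence $n^2$ times \eqref{e:cross} is at
most $o(m)+Cm^2\omega^2$.

Given $\cV=(V_3,\dots,V_n)$, the variables $\psi_1',\psi_2'$ are iid.
Writing $g=\EE[\psi_1'\mid\cV]$, we find that \eqref{e:square} is at most
\begin{equation}\label{e:reduce}
o(m)+Cm^2\omega^2+n^2\|g-\delta\|_2^2.
\end{equation}

\item \emph{Integrating out the weight of vertex $1$.}
For $j\ge3$, let
\[
\theta_j=\inf\{w\ge w_0:\xi_{1j}\le p_n(w,X_1;V_j)\}\in[w_0,\infty].
\]
By (K1), vertices $1$ and $j$ are adjacent if and only if
$\theta_j\le W_1$. Given $X_1$, the $\theta_j$ are iid with distribution
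function $q=\lambda_n/n$ on $[w_0,\infty)$. Set $q(w_0-)=0$ and
$q(\infty)=1$. With further independent uniform variables $\eta_j$,
define the distributional transforms (\cite{Ru})
\[
U_j=q(\theta_j-)+\eta_j\bigl(q(\theta_j)-q(\theta_j-)\bigr).
\]
Given $X_1$, these are iid uniform on $(0,1)$. They are independent of
$W_1$, and for each $w$ the events $[\theta_j\le w]$ and $[U_j\le q(w)]$
agree almost surely.

Let $\Gamma$ be the $(y+1)$-st smallest of $nU_3,\dots,nU_n$. Almost
surely, $D_1'>y$ if and only if $\Lambda_1>\Gamma$. Thus $\Gamma-y$ is
the signed distance to the ray at level $y$, and it is independent of
$\Lambda_1$. Since $W_1$ is independent of $(\Gamma,\cV)$,
\[
g=\EE[\bG(\Gamma)\mid\cV]-\bG.
\]
Put $f(v)=(v\vee\frac12)^{-\alpha}$ and $\Phi=\EE[f(\Gamma/y)\mid\cV]$.
The difference $|\bG(\Gamma)/\bG-f(\Gamma/y)|$ is at most $\omega$ when
$\Gamma\in J$, and it is always at most $1/\bG+2^\alpha$. Moreover
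$\PP[\Gamma\notin J]\le Ce^{-c\sqrt y}$. Therefore
\begin{equation}\label{e:g}
\|g-\delta\|_2\le\bG\,\bigl\{C\omega+|\EE\Phi-1-c_\alpha/y|
+(\operatorname{Var}\Phi)^{1/2}\bigr\}.
\end{equation}

\item \emph{The mean of $\Phi$.}
The variable $\Gamma/n$ is Beta$(y+1,n-2-y)$. Hence
\[
\EE(\Gamma-y)=1+O(y/n),\qquad\EE(\Gamma-y)^2=y+O(1+y^2/n),
\]
and $\EE|\Gamma-y|^3=O(y^{3/2})$. For all $v\ge0$,
\[
f(v)=1-\alpha(v-1)+\tfrac12\alpha(\alpha+1)(v-1)^2+O(|v-1|^3).
\]
It follows that
\[
\EE\Phi=1+c_\alpha/y+O(y^{-3/2}+1/n)=1+c_\alpha/y+O(\omega).
\]

\item \emph{The variance of $\Phi$.}
Define $\Gamma^{(j)}$ and $\Phi^{(j)}$ as before, but with $U_j$ omitted.
Since $\Phi^{(j)}$ does not depend on $V_j$, the Efron--Stein inequality
(\cite[Section 3.1]{BLM}) gives
\[
\operatorname{Var}\Phi\le\sum_{j=3}^n\EE(\Phi-\Phi^{(j)})^2.
\]
Let $S$ be the gap between the $y$-th and $(y+1)$-st smallest of the
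$nU_l$, $l\ne j$. Given $X_1$, it is $n$ times a uniform spacing, so
$\EE[S^4\mid X_1]\le C$. Restoring $U_j$ moves the order statistic by at
most $S$, and only if $nU_j\le\Gamma^{(j)}$. As $f$ is Lipschitz,
\[
|\Phi-\Phi^{(j)}|\le\frac Cy\Bigl(
\EE\bigl[S\ind_{[nU_j\le2y]}\mid\cV\bigr]
+\EE\bigl[S\ind_{[2y<nU_j\le\Gamma^{(j)}]}\mid\cV\bigr]\Bigr).
\]
By the inequalities of Jensen and H\"older, the second conditional
expectation has second moment at most
\[
\EE\bigl[S^2\ind_{[\Gamma^{(j)}>2y]}\Gamma^{(j)}\bigr]/n\le Ce^{-cy}/n.
\]
The first conditional expectation equals
\[
\int\EE\bigl[S\mid X_1=x,(V_l)_{l\ge3,\,l\ne j}\bigr]\,
\PP[nU_j\le2y\mid X_1=x,V_j]\,\PP[X\in\dd x].
\]
Fix $V_j$ and apply Minkowski's integral inequality in the other $V_l$.
For every $x$, the first factor has $L^2$ norm at most $C$. So the $L^2$
norm of the integral, given $V_j$, is at most
\[
C\,\PP[nU_j\le2y\mid V_j]\le C\,\PP[\theta_j\le4y\mid V_j]
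=C\kappa_n(4y,W_j).
\]
Summing over $j$ and using \eqref{e:basic},
\[
\operatorname{Var}\Phi\le\frac C{y^2}\,n\EE\kappa_n(4y,W)^2+Ce^{-cy}
\le C\,\frac{s_n(y)}y+C\omega^2.
\]
\end{enumerate}
Inserting Steps 4 and 5 into \eqref{e:g}, and the result into
\eqref{e:reduce}, proves the proposition.\qed

\subsection{Proof of Proposition \ref{p:order}}\label{ss:order}
\begin{enumerate}
\item \emph{Real levels.}
For real $y\in[t/3,\bar y]$ we have $N(y)=N(\lfloor y\rfloor)$ and
\[
\EE|M(\lfloor y\rfloor)-M(y)|\le Cm(y)\bigl(1/y+\omega(\lfloor y\rfloor)\bigr).
\]
By \eqref{e:s}, $s_n(y)/y\le Cs_n(t)/t$. So Proposition \ref{p:count}
gives, uniformly in such $y$,
\begin{equation}\label{e:L1}
\EE|N(y)-M(y)|\le o(1)\,m(y)^{1/2}+Ce_n\,m(y)\,y/t.
\end{equation}

\item \emph{The thresholds.}
Let $u=\inf\{y:\bG(y)\le k/n\}$. By \eqref{e:omega}, $u\sim t$. Since
$\bG(u)\le k/n\le\bG(u-)$, the definition of $\omega$ gives
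\begin{equation}\label{e:m}
m(u(1+x))=k\bigl\{(1+x)^{-\alpha}+O(\omega_n)\bigr\},\qquad
|x|\le\vartheta_n.
\end{equation}
Note that $e_n+k^{-1/2}=o(\vartheta_n)$. We claim that
\begin{equation}\label{e:thr}
\log(D_{(k+1)}/\Lambda_{(k+1)})=O_p(e_n)+o_p(k^{-1/2}).
\end{equation}
By passing to subsequences, it is enough to consider two cases.

Suppose $\sqrt k\,e_n\to0$. Fix $z\in\mathbb R$ and put
$y=u(1+z/\sqrt k)$. The variable $|M(y)-M(u)|$ is binomial with mean
$O(\sqrt k)$. By \eqref{e:m} and \eqref{e:L1}, both $M(y)$ and $N(y)$
equal
\[
M(u)-\alpha z\sqrt k+o_p(\sqrt k).
\]
The sequence $B_n=(M(u)-k)/(\alpha\sqrt k)$ is tight, and
$D_{(k+1)}\le y$ if and only if $N(y)\le k$. Applying this on a fine
finite grid of values of $z$, as in \cite{Gh}, we get
\[
\sqrt k\,(D_{(k+1)}/u-1)=B_n+o_p(1).
\]
The same holds for $\Lambda_{(k+1)}$, and \eqref{e:thr} follows.

Suppose instead that $\sqrt k\,e_n$ is bounded away from $0$. Fix a large
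$K$ and put $y_\pm=u(1\pm Ke_n)$. For large $n$, with $C$ independent of
$K$, \eqref{e:L1} and \eqref{e:m} give
\[
\EE|N(y_\pm)-m(y_\pm)|+\EE|M(y_\pm)-m(y_\pm)|\le Cke_n,
\]
\[
\pm(k-m(y_\pm))\ge(K-C)ke_n.
\]
By Markov's inequality, both order statistics lie in $[y_-,y_+]$ except
with probability at most $C/(K-C)$. This again gives \eqref{e:thr}. In
both cases the two order statistics are $t(1+o_p(1))$.

\item \emph{The values above the thresholds.}
Since $\lambda_n(w)\le Cw$, a binomial tail bound shows that the
probability that some $W_i$, $\Lambda_i$ or $D_i$ exceeds $\bar y$ is at
most $Cn\bF(c\bar y)+ne^{-c\bar y}\to0$. The number of indices $i$ for
which exactly one of $D_{(i)},\Lambda_{(i)}$ exceeds $y$ is
$|N(y)-M(y)|$. Therefore, with probability tending to one,
\[
\sum_{i=1}^k\Bigl|\log\frac{D_{(i)}}{\Lambda_{(i)}}\Bigr|
\le\int_{t/3}^{\bar y}|N(y)-M(y)|\,\frac{\dd y}y.
\]
On this range $m(y)\sim n\bF(y)$. As $\alpha>1$, Karamata's theorem gives
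\[
\int_{t/3}^{\bar y}m(y)^{1/2}\,\frac{\dd y}y=O(\sqrt k),\qquad
\int_{t/3}^{\bar y}m(y)\,\frac{\dd y}t=O(k).
\]
By \eqref{e:L1}, the upper bound has mean $o(\sqrt k)+O(ke_n)$. Together
with \eqref{e:thr}, this proves the proposition.\qed
\end{enumerate}

\subsection{Proof of Theorem \ref{t:main}}
By \eqref{e:omega}, $e_n\le Ch_n+o(k^{-1/2})$. Proposition \ref{p:order}
therefore gives
\[
\Delta_n(D,\Lambda)=O_p(h_n)+o_p(k^{-1/2}).
\]
It remains to compare $\Lambda$ with $W$. With probability tending to
one, $t/2<W_{(k+1)}\le W_{(1)}\le\bar y$. On this event,
$\Lambda_{(i)}=\lambda_n(W_{(i)})$, \eqref{e:basic} and \eqref{e:s} give
\[
|\log(\Lambda_{(i)}/W_{(i)})|\le Cs_n(W_{(i)})\le Cs_n(t)\,W_{(i)}/t,
\qquad i\le k+1.
\]
By Karamata's theorem, $\EE\sum_iW_i\ind_{[W_i>t/2]}=O(kt)$. Hence
$\Delta_n(\Lambda,W)=O_p(s_n(t))$, and the triangle inequality gives
\eqref{e:main}. The normal limit follows from \eqref{e:iid}.\qed

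\end{document}
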